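\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pta}{\mathsf{T}}
\newcommand{\fin}{\widehat{\mathsf{T}}}
\newcommand{\MPG}{\mathsf{MPG}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\cnew}{\mathsf{new}}
\newcommand{\cold}{\mathsf{old}}
\newcommand{\chk}{\mathrm{Check}}

\title{Mean-Payoff Games on Timed Automata:\\
A Short Proof for One and Three Clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a mean-payoff game on a priced timed automaton, two players choose delays and
transitions, and compete over the long-run average price of a move. A theorem of
Guha, Jurdzi\'nski, Krishna, and Trivedi states that, for price-rates $0$ and
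$1$, comparing the value with a budget is decidable for one clock and
undecidable for three. We give short proofs of both statements. For one clock, a
telescoping inequality shows that the value equals that of a finite game of
polynomial size. For three clocks, we reset the clocks in cyclic order, so that
they record the last two delays. A single kind of widget then checks every step
of a counter machine.
\end{abstract}

\section{Introduction}

A mean-payoff game is played by Min and Max on a graph with priced edges. They
build an infinite path, whose average price Min wants to be low and Max wants to
be high. On a finite graph both have optimal positional strategies, and the
value can be computed~\cite{EM79,ZP96}.

The configuration graph of a timed automaton~\cite{AD94} is uncountable, and
there the answer depends on the prices and on the number of clocks. Bouyer,
Brinksma, and Larsen~\cite{BBL04} treated long-run average prices for one
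player. Jurdzi\'nski and Trivedi~\cite{JT08} solved two-player games in which
the price of a move is its duration. Brenguier, Cassez, and Raskin~\cite{BCR14}
obtained undecidability with five clocks for the average per time unit. Guha,
Jurdzi\'nski, Krishna, and Trivedi~\cite{GJKT16} then gave the theorem that we
reprove here: for price-rates in $\{0,1\}$, the problem is decidable with one
clock and undecidable with three. More recently, Guilmant, Ouaknine, Vialard,
and Wuttke~\cite{GOVW25} proved undecidability with two clocks for a different
problem, with a reachability objective and larger rates.

The decidability proof in~\cite{GJKT16} rescales time to make cycle averages
integral, solves gain--bias equations on a boundary region abstraction by nested
strategy improvement, and lifts the solution by showing that it is regionally
affine. We need none of these steps. We round each clock value up or down,
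according to the owner and the rate of the location, and compare a play directly
with its rounding (Lemma~\ref{lem:shadow}). This also shows that the problem is
polynomial-time equivalent to solving finite mean-payoff games. The finite game
is a pruned form of the corner-point abstraction of~\cite{BBL04}. The idea of
playing near region boundaries is taken from~\cite{JT08,GJKT16} and from the
work of Brihaye et al.~\cite{BGK14} on one-clock reachability games with two
rates.

The undecidability proof in~\cite{GJKT16} has separate timed modules for
increments, decrements, and each outcome of a zero test, and redraws its
checking widgets to obtain binary rates. We handle the counters in an untimed
game with one register, and implement every edge of that game in the same way.
We also supply a step that the statement about values requires. The argument
in~\cite{GJKT16} shows that every strategy for simulating a halting machine
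misses the budget, whereas one needs a margin independent of the strategy;
see~\cite{BJM15} for this distinction. Here the margin comes from compactness,
with no error estimates.

Several ingredients of our reduction are known. Letting one player simulate a
machine while the other checks her arithmetic through prices goes back
to~\cite{BBR05,BBM06}. Cycles that restore the clocks and charge an error
repeatedly appear in~\cite{BGK14,GJKT16}, repetition in place of large rates
in~\cite{BBM06,GJKT16}, and clocks that exchange roles in~\cite{BD00}. Replacing
zero tests by branching is an idea of~\cite{LMSS92}. We check both outcomes of a
test by making the simulator multiply up to exactly $1$, as
in~\cite{GOVW25}. Our contribution to this half is to reduce all the checks to
one affine condition on two consecutive delays.

Section~\ref{sec:prelims} fixes the model and states the theorem.
Section~\ref{sec:abs} defines the finite game and compares it with the timed
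one, and Section~\ref{sec:dec} deduces decidability. Section~\ref{sec:undec}
proves undecidability. The appendix derives the variants with other budgets,
other rates, and averages per time unit.

\section{Mean-Payoff Games on Timed Automata}
\label{sec:prelims}

\subsection{Mean-Payoff Games}

An \emph{arena} has a set of states, each owned by Min or Max, an initial state,
and a set of priced moves between states. Only states reachable from the initial
state matter, and each of them is assumed to have a move. The owner of the
current state picks the next move, and a \emph{strategy} makes this choice as a
function of the history. Strategies $\mu$ of Min and $\chi$ of Max determine an
infinite play. If $P_n$ is the total price of its first $n$ moves, the upper and
lower values are
\[
 \Val^*=\inf_\mu\sup_\chi\limsup_{n\to\infty}\frac{P_n}{n},
 \qquad
 \Val_*=\sup_\chi\inf_\mu\liminf_{n\to\infty}\frac{P_n}{n}.
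\]
We have $\Val_*\le\Val^*$. When they are equal, this number is the \emph{value}.

\begin{theorem}[Ehrenfeucht and Mycielski~\cite{EM79}]
\label{thm:finite}
A finite arena has a value $v$. Min has a strategy ensuring
$\limsup P_n/n\le v$, and Max has one ensuring $\liminf P_n/n\ge v$. Both can be
chosen positional, that is, depending only on the current state.
\end{theorem}

For rational prices, $v$ is therefore rational and can be computed by trying all
pairs of positional strategies.

\subsection{Priced Timed Game Arenas}

We use the model of~\cite{GJKT16}. There are finitely many clocks, with values
in $[0,K]$ for a given positive integer $K$. A \emph{constraint} is a conjunction of
comparisons ($<,\le,=,\ge,>$) of a clock, or a difference of clocks, with an
integer in $[0,K]$.

\begin{definition}
A \emph{priced timed game arena} (PTGA) $\pta$ has finitely many locations, one
of which, $\ell_0$, is initial. Each location $\ell$ has an owner, a constraint
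called its invariant, a \emph{rate} $p(\ell)$, and finitely many actions. Each
action $a$ at $\ell$ has a constraint called its guard, a set of clocks to
reset, a target location, and a price $p(\ell,a)$. The PTGA is
\emph{binary-priced} if all rates are $0$ or $1$.
\end{definition}

A state consists of a location and clock values satisfying its invariant. The
initial state is $\ell_0$ with all clocks at $0$. A move from $\ell$ advances
all clocks by a delay $t\ge0$, during which the invariant must hold, and then
takes an action $a$ whose guard holds. The action sets its clocks to $0$ and
leads to its target, whose invariant must then hold. The price of the move is
$p(\ell,a)+p(\ell)\,t$.

The problem $\MPG(\pta,r)$ asks whether the value of this arena is less than the
budget $r$. As inputs, prices and budgets are rational. Our proofs apply equally
to the upper and the lower value.

\begin{theorem}[Guha, Jurdzi\'nski, Krishna, and Trivedi~\cite{GJKT16}]
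\label{thm:main}
For binary-priced PTGAs, $\MPG(\pta,r)$ is decidable with one clock and
undecidable with three clocks.
\end{theorem}

The two halves follow from Theorems~\ref{thm:dec} and~\ref{thm:undec} below.

\section{Endpoint Abstraction}
\label{sec:abs}

Let $\pta$ be a binary-priced PTGA with one clock. The numbers $0$, $K$ and the
constants in its constraints cut $[0,K]$ into points and open intervals, called
\emph{regions}. The \emph{endpoints} of a region $I$ are $\inf I$ and $\sup I$.

Consider a move from the state $(\ell,x)$ that waits until the clock shows
$y\ge x$ and then takes $a$. Let $I$ and $J$ be the regions of $x$ and $y$, and
call $(a,J)$ the \emph{type} of the move. Guards and invariants are convex
unions of regions, so the legality of the move depends only on $\ell,I,a,J$. If
it is legal, we call $(a,J)$ \emph{available} at $(\ell,I)$. In that case, for
every $x\in I$, the set $J\cap[x,\infty)$ is nonempty and all its points are
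legal choices of $y$.

Call a location \emph{late} if it belongs to Max and has rate $1$, or belongs to
Min and has rate $0$. Call it \emph{early} otherwise. The intuition is that the
owner of a late location will never see a better rate, and so may as well use up
the time in the region that is chosen. The owner of an early location will never
see a worse one.

\begin{definition}
The finite arena $\fin$ has states $(\ell,I,c)$, where $I$ is a region and $c$
is an endpoint of $I$. The owner is that of $\ell$, and the initial state is
$(\ell_0,\{0\},0)$. There is one move for each type $(a,J)$ available at
$(\ell,I)$. With
\[
 d=\begin{cases}
   \sup J&\text{if $\ell$ is late},\\
   \max(c,\inf J)&\text{if $\ell$ is early},
 \end{cases}
\]
its price is $p(\ell,a)+p(\ell)(d-c)$. It leads to $(\ell',\{0\},0)$ if $a$
resets the clock and to $(\ell',J,d)$ otherwise, where $\ell'$ is the target of
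$a$.
\end{definition}

Since $J$ equals $I$ or lies to its right, $d$ is an endpoint of $J$ and
$d\ge c$. Every play of $\pta$ has a \emph{shadow}: the play of $\fin$ with the
same sequence of types. Conversely, every finite play of $\fin$ is a shadow, so
every reachable state of $\fin$ has a move.

\subsection{Comparing a Play with Its Shadow}

Suppose that a move advances the clock from $x$ to $y\in J$, while its shadow
advances from $c$ to $d$. For $\varepsilon>0$, call the move
\emph{$\varepsilon$-close} if
\[
 |y-\max(x,d)|\le\varepsilon.
\]
Every available type can be played $\varepsilon$-closely, because $\max(x,d)$
lies in the closure of $J\cap[x,\infty)$.

\begin{lemma}
\label{lem:shadow}
Let $P_n$ and $\widehat P_n$ be the total prices of the first $n$ moves of a
play and of its shadow. If all moves of Min are $\varepsilon$-close, then
$P_n\le\widehat P_n+n\varepsilon$. If all moves of Max are $\varepsilon$-close,
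then $P_n\ge\widehat P_n-n\varepsilon$.
\end{lemma}

\begin{proof}
Let $u=\max(x-c,0)$ be the lead of the clock over its shadow, and let
$w=\max(c-x,0)$ be its lag. Write $\Delta u$ and $\Delta w$ for their changes
during a move, before any reset, that is, as $(x,c)$ becomes $(y,d)$. Then:
\begin{itemize}
\item at a late location $\Delta u\le0$, because $y\le d$;
\item at an early location $\Delta w\le0$, because
      $d-y=\max(c-y,\inf J-y)\le w$;
\item in an $\varepsilon$-close move $\Delta u,\Delta w\le\varepsilon$, because
      $-\varepsilon\le y-d\le\max(x-d,0)+\varepsilon\le u+\varepsilon$.
\end{itemize}
The price of the move minus that of its shadow is
\[
 D=p(\ell)\bigl((y-d)-(x-c)\bigr)=p(\ell)(\Delta u-\Delta w).
\]

Suppose that Min plays $\varepsilon$-closely. The quantity $D+\Delta w$ equals
$\Delta u$ at rate $1$ and $\Delta w$ at rate $0$. The locations of Max are late
at rate $1$ and early at rate $0$. Hence $D+\Delta w\le\varepsilon$ in every
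move of either player. Now sum over the first $n$ moves. The terms $\Delta w$
have a nonnegative sum, since $w$ starts at $0$, is never negative, and is not
increased by resets. Thus $P_n-\widehat P_n\le n\varepsilon$.

Suppose that Max plays $\varepsilon$-closely. The quantity $-D+\Delta u$ equals
$\Delta w$ at rate $1$ and $\Delta u$ at rate $0$. The locations of Min are
early at rate $1$ and late at rate $0$. Hence $-D+\Delta u\le\varepsilon$ in
every move, and the same summation gives $\widehat P_n-P_n\le n\varepsilon$.
\end{proof}

\section{Decidability for One Clock}
\label{sec:dec}

\begin{theorem}
\label{thm:dec}
A one-clock binary-priced PTGA $\pta$ has a value, equal to that of $\fin$. In
particular, $\MPG(\pta,r)$ is decidable.
\end{theorem}

\begin{proof}
Let $v$ be the value of $\fin$ and let $\varepsilon>0$. In $\pta$, Min chooses
the type that her optimal strategy from Theorem~\ref{thm:finite} prescribes for
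the shadow, and plays it $\varepsilon$-closely. The shadow follows that
strategy, so Lemma~\ref{lem:shadow} gives $\limsup P_n/n\le v+\varepsilon$. In
the same way Max ensures $\liminf P_n/n\ge v-\varepsilon$. As $\varepsilon$ is
arbitrary, $\Val_*=\Val^*=v$.
\end{proof}

The arena $\fin$ can be built in polynomial time, even for constants written in
binary. Conversely, a finite arena is a PTGA with zero rates and trivial
constraints. The two decision problems are therefore polynomial-time equivalent.
The strategies above remember one bit, the current endpoint. We do not rederive
the positional strategies or the optimality equations of~\cite{GJKT16}, which
Theorem~\ref{thm:main} does not require.

\section{Undecidability for Three Clocks}
\label{sec:undec}

A \emph{two-counter machine} has counters $c_2$ and $c_3$, initially $0$, and a
finite list of instructions. Each has one of the following forms, with
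$q\in\{2,3\}$: ``increment $c_q$ and go to $k'$''; ``if $c_q=0$ go to $k'$, else
decrement $c_q$ and go to $k''$''; ``halt''. Whether a given machine halts is
undecidable~\cite{Min67}.

\begin{theorem}
\label{thm:undec}
From a two-counter machine $\Mm$ one can compute a binary-priced PTGA $\pta$,
with three clocks and all action prices $0$, such that $\Val^*<\frac13$ if $\Mm$
halts and $\Val_*\ge\frac13$ otherwise. In particular, $\MPG(\pta,\frac13)$ is
undecidable.
\end{theorem}

\subsection{An Untimed Game}

We first define a game $\Gg$ between Keeper and Spoiler on a finite directed
multigraph. There is one register $x$, initially $1$. The owner of the current
vertex chooses an outgoing edge. Each edge is labelled by a rational affine map
$f$, and taking it replaces $x$ by $f(x)$. Keeper wins if $x$ stays in $[0,1]$
forever, and Spoiler wins otherwise.

The register is meant to hold $2^{-c_2}3^{-c_3}$. There is a vertex for each
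instruction $k$ of $\Mm$, and play starts at the first instruction. The edges
and the other vertices are as follows.
\begin{itemize}
\item An increment of $c_q$ has one edge, labelled $x/q$, to $k'$.
\item A halt instruction has one loop, labelled by the constant $2$.
\item A test of $c_q$ has an edge labelled $x$ to a vertex $Z_k$, and an edge
      labelled $qx$ to a vertex $D_k$. From $Z_k$ there are edges to $k'$ and to
      $A_{\{2,3\}\setminus\{q\}}$. From $D_k$ there are edges to $k''$ and to
      $A_{\{2,3\}}$. These last four edges are labelled $x$.
\item For nonempty $Q\subseteq\{2,3\}$, the \emph{audit} vertex $A_Q$ has a loop
      labelled $2-x$ and, for each $q\in Q$, a loop labelled $qx$.
\end{itemize}
Spoiler owns the vertices $Z_k$ and $D_k$, and Keeper owns the rest. We regard a
strategy as a function of the edges chosen so far, since these determine the
register.

\begin{lemma}
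\label{lem:untimed}
If $\Mm$ does not halt, Keeper has a winning strategy. If $\Mm$ halts, there are
a strategy $\sigma$ of Spoiler and a number $\delta>0$ with this property: for
every infinite path following $\sigma$, with labels $f_1,f_2,\dots$, and every
sequence $x_0=1,x_1,x_2,\dots$ in $[0,1]$, some $i$ satisfies
$|x_i-f_i(x_{i-1})|\ge\delta$.
\end{lemma}

\begin{proof}
Consider $A_Q$ with $x\in(0,1]$. The loop $2-x$ can be repeated forever if $x=1$
and loses at once if $x<1$. The other loops at least double $x$. So Keeper can
win from here exactly when $1/x$ is a product of zero or more factors from $Q$.
Now suppose that a test is reached with $x=2^{-c_2}3^{-c_3}$. By unique
factorization, Keeper can survive her choice and the audit after it exactly when
the choice is correct: $Z_k$ if $c_q=0$, and $D_k$ if $c_q>0$.

If $\Mm$ does not halt, Keeper therefore wins by always choosing correctly. If
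$\Mm$ halts, let $\sigma$ continue the simulation after correct choices and
audit the first incorrect one. This strategy wins, since a correct simulation
reaches a halt instruction.

Cut each path following $\sigma$ at the first $n$ for which
$f_n\circ\dots\circ f_1(1)\notin[0,1]$. By K\H{o}nig's lemma, only finitely many
cut paths arise. For each of them, the continuous function
\[
 (x_1,\dots,x_n)\longmapsto\max_{1\le i\le n}|x_i-f_i(x_{i-1})|
 \qquad(x_0=1)
\]
has no zero on $[0,1]^n$, so its minimum there is positive. Let $\delta$ be the
least of these minima.
\end{proof}

\subsection{The Widget}

We use clocks $z_0,z_1,z_2$, the bound $K=6$, and trivial invariants. Every
location described below comes in three copies, indexed by $i$ modulo $3$. In
copy $i$ we write $\cnew$ for $z_i$ and $\cold$ for $z_{i+1}$. There are two
kinds of action. A \emph{tick} resets $\cold$ and leads to copy $i+1$ of its
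target. A \emph{jump} has guard $\cnew=0$, resets nothing, and leads to copy $i$
of its target.

Thus jumps take no time, and ticks reset the clocks in cyclic order. If the last
two ticks had delays $s$ and $t$, in this order, then $\cnew=0$, $\cold=s+t$,
and the remaining clock shows $t$.

\begin{lemma}
\label{lem:widget}
For every rational affine function $g(s,t)$ one can compute a cycle $W(g)$ of
locations with rates in $\{0,1\}$, and a number $\kappa_g>0$, with this
property: if $W(g)$ is entered when the last two ticks had delays
$s,t\in[1,2]$, then all further moves are forced, and the average price tends to
$\frac13+\kappa_g\,g(s,t)$.
\end{lemma}

\begin{proof}
Each location of the cycle has one action, a tick with guard $\cold=4$. So each
delay is $4$ minus the sum of the previous two, and the delays repeat with
period three:
\[
 d_1=4-s-t,\qquad d_2=s,\qquad d_3=t.
\]
Multiply the constant term of $g$ by $(d_1+d_2+d_3)/4=1$ and clear denominators.
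This gives
\[
 N g(s,t)=\alpha_1d_1+\alpha_2d_2+\alpha_3d_3
\]
with integers $N>0$ and $\alpha_j$ that depend only on $g$. Fix an integer
$M>\max_j|\alpha_j|$. Let the cycle consist of $4M$ blocks of three locations.
The $j$th location of a block has rate $1$ in the first $M+\alpha_j$ blocks and
rate $0$ in the others. One turn of the cycle takes $12M$ moves and costs
\[
 \sum_{j=1}^3(M+\alpha_j)d_j=4M+Ng(s,t).
\]
The claim holds with $\kappa_g=N/(12M)$.
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Max plays Keeper, Min plays Spoiler, and a register value $x$ is represented by
a tick with delay $1+x$. Each vertex of $\Gg$ becomes a location with the
corresponding owner. A new initial location leads to the first instruction by a
tick with guard $\cnew=2$, which represents $x_0=1$. Each edge $e$ from $v$ to
$v'$, with label $f$, becomes
\[
 v\ \xrightarrow{\ \text{jump}\ }\ e\
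 \xrightarrow{\ \text{tick},\ 1\le\cnew\le2\ }\ \chk_e\
 \xrightarrow{\ \text{jump}\ }\ v',
\]
where Max owns $e$ and Min owns $\chk_e$. From $\chk_e$, Min may also jump into
$W(g_e)$ or $W(-g_e)$, where
\[
 g_e(s,t)=(t-1)-f(s-1).
\]
All locations outside the widgets have rate $1$. Locations where the move is
forced may have either owner. No clock exceeds $6$, and every reachable state
has a move.

Until it enters a widget, a play traces a path of $\Gg$ with labels
$f_1,f_2,\dots$, and on its $i$th edge Max picks a delay $1+x_i$ with
$x_i\in[0,1]$. At the check that follows, the last two ticks had delays
$s=1+x_{i-1}$ and $t=1+x_i$. Hence $g_e(s,t)=x_i-f_i(x_{i-1})$.

Suppose that $\Mm$ does not halt. Max follows a winning strategy of Keeper and
picks $x_i=f_i(x_{i-1})$, which lies in $[0,1]$. If Min enters a widget, the
average price tends to $\frac13$ by Lemma~\ref{lem:widget}. If she never does,
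every third move costs at least $1$ and the others cost $0$. Hence
$\Val_*\ge\frac13$.

Suppose that $\Mm$ halts, and take $\sigma$ and $\delta$ from
Lemma~\ref{lem:untimed}. Min follows $\sigma$ until a check at which
$|g_e(s,t)|\ge\delta$, and by that lemma such a check occurs. She then enters
the widget whose function, $g_e$ or $-g_e$, is at most $-\delta$ at $(s,t)$. If
$\kappa$ is the least of the finitely many constants $\kappa_{\pm g_e}$, then
Lemma~\ref{lem:widget} gives $\Val^*\le\frac13-\kappa\delta<\frac13$.
\end{proof}

\appendix
\section{Variants of the Undecidability Result}

Guha et al.\ also consider other forms of the three-clock problem. They are not
needed for Theorem~\ref{thm:main}, but small changes to Section~\ref{sec:undec}
cover them.

\paragraph{Non-strict comparison.}
Exchange the owners of all locations, and use rate $0$ outside the widgets. Min
now plays Keeper, and a play that avoids the widgets has average price $0$. Max
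answers an error of size at least $\delta$ by entering the widget whose function
is at least $\delta$. The same proof gives $\Val^*\le\frac13$ if $\Mm$ does not
halt, and $\Val_*\ge\frac13+\kappa\delta$ if it does. So it is also undecidable
whether the value is at most $\frac13$. The changes below apply to both
comparisons.

\paragraph{Other budgets.}
Multiply $K$ and all guard constants by a positive integer $a$, and follow every
move by $b-1$ forced jumps, where $b\ge1$. This multiplies all long-run averages
by $a/b$. Hence any fixed rational $r>0$ can replace $\frac13$, still with zero
action prices. If action prices are allowed, giving every action the price
$r-\frac13$ handles any fixed rational $r$, including $0$.

\paragraph{Averages per time unit.}
Time diverges on every play of $\pta$, so we may divide $P_n$ by the elapsed
time instead of by $n$. One turn of $W(g)$ lasts $16M$ time units, and its
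average is $\frac14+\frac{N}{16M}\,g(s,t)$. A play that avoids the widgets has
average $1$, or $0$ in the non-strict version. The proof applies with budget
$\frac14$.

\paragraph{Rates $-1,0,1$ and budget $0$.}
In $W(g)$, give the $j$th location of a block the rate
$\operatorname{sign}(\alpha_j)$ in the first $|\alpha_j|$ blocks and rate $0$ in
the others. One turn then costs $Ng(s,t)$. The proof applies with budget $0$ and
zero action prices, both per move and per time unit.

\end{document}
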